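\documentclass[12pt]{article}
\usepackage{a4,amsmath,amsthm,amssymb,amsfonts,hyperref,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{conj}{Conjecture}
\newtheorem{prob}{Problem}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\abs}[1]{{\left| {#1} \right|}}
\newcommand{\p}[1]{{\left( {#1} \right)}}
\newcommand{\norm}[1]{\Vert {#1} \Vert}
\newcommand{\av}[1]{\langle {#1} \rangle}
\renewcommand{\Re}{\operatorname{Re}}

\title{Tur\'an's problem 10: exact values and shorter ranges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that for all large $n$
\begin{gather*}
 \inf_{\abs{z_k}\geq 1}\max_{\nu=1,\ldots,n^2}\abs{\sum_{k=1}^n z_k^\nu}\geq\sqrt{n+1},
\end{gather*}
with equality if and only if $n+1$ is prime. This solves Tur\'an's problem 10 exactly for infinitely many $n$. For any fixed $\delta$, the left hand side exceeds $\sqrt{n+\delta}$ for almost all $n$. We also extend Andersson's asymptotic formula from the single value $m=n^2$ to
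\begin{gather*}
 \inf_{\abs{z_k}\geq 1}\max_{\nu=1,\ldots,m}\abs{\sum_{k=1}^n z_k^\nu}
 =\sqrt n+O\p{\frac{n^{3/2}}m+n^{0.2625}\sqrt{\log n}}. \qquad (n\leq m\leq n^2)
\end{gather*}
The main tools are the inertia of Toeplitz matrices and a structure theorem for nearly extremal systems.
\end{abstract}

\section{Introduction}

Write $S(\nu)=\sum_{k=1}^n z_k^\nu$ and
\begin{gather*}
 T(n,m)=\inf_{\abs{z_k}\geq1}\max_{\nu=1,\ldots,m}\abs{S(\nu)},\qquad T(n)=T(n,n^2).
\end{gather*}
The tenth of the open problems in Tur\'an's book \cite{Turan} concerns the size of $T(n)$. Andersson \cite{A1} proved that $T(n)\geq\sqrt n$ for every $n$, so that a construction of Montgomery gives
\begin{gather}\label{old1}
 \sqrt n\leq T(n)\leq\sqrt{n+1}.\qquad (n+1\text{ prime})
\end{gather}
For arbitrary $n$, the main theorem of \cite{A3} is
\begin{gather}\label{old2}
 T(n)=\sqrt n+O(n^{0.2625+\epsilon}).\qquad(\epsilon>0)
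\end{gather}
Three questions remained. Is the upper bound in \eqref{old1} the true value \cite[Problem 1]{A2}? Does an estimate as precise as \eqref{old1} hold for all $n$? How far can the range $\nu\leq n^2$ in \eqref{old2} be changed?

On the first two questions, the best lower bound known to us is $\sqrt{n+(n-1)/(2n^2)}$, which assumes $\abs{z_k}=1$ \cite{A5}. Exact values were found for certain ranges ending before $n^2$ \cite{A2,A4}. We prove the following.

\begin{thm}\label{main}
\begin{enumerate}[(i)]
\item If $n$ is sufficiently large and $n+1$ is prime, then
\[ T(n)=\sqrt{n+1}. \]
\item If $n\to\infty$ with $n+1$ composite, then $T(n)\geq\sqrt{n+2-o(1)}$.
\item For every fixed $\delta$, the integers $n$ with $T(n)\leq\sqrt{n+\delta}$ have density zero.
\end{enumerate}
\end{thm}

Thus the first question has a positive answer and the second a negative one. In particular the error term in \eqref{old2} is not $O(n^{-1/2})$, as it is when $n+1$ is prime. Part (i) requires some restriction on $n$, since the pair $1,e^{2\pi i/5}$ shows that $T(2)<\sqrt3$.

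For the third question, the known lower bound for $T(n,\lfloor\alpha n^2\rfloor)$ with $\alpha<1$ was $c(\alpha)\sqrt n$ with $c(\alpha)<1$. The right constant was available only for unimodular $z_k$, through the inequality of Newman, Cassels and Szalay \cite[Theorem 7.3]{Turan}. We remove this hypothesis without any loss.

\begin{thm}\label{range}
For $2\leq n\leq m\leq n^2$ one has
\begin{gather}\label{r1}
 \sqrt{n\p{1-\frac{n-1}m}}\leq T(n,m)\leq\sqrt{n}+O\p{n^{0.2625}\sqrt{\log n}}.
\end{gather}
For $m\geq n^2$ one has
\begin{gather}\label{r2}
 T(n,m)\geq\sqrt{(n-1)\p{2-\frac{n^2}{m+1}}}.
\end{gather}
\end{thm}

Hence \eqref{old2} holds for $T(n,m)$ uniformly in $n^{1.2375}\leq m\leq n^2$. Moreover $T(n,m)\sim\sqrt n$ whenever $m\leq n^2$ and $m/n\to\infty$, and this fails for $m=\lfloor\alpha n^2\rfloor$ with $\alpha>1$. The last two statements confirm predictions in \cite[Section 8]{A3}. Inequality \eqref{r2} also improves the constants $\sqrt{3/2-1/(2\alpha)}$ and $\sqrt{2-2/\alpha}$, obtained in \cite{A5} for unimodular $z_k$, to $\sqrt{2-1/\alpha}$.

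In the upper bound we only replace $n^\epsilon$ by $\sqrt{\log n}$. The exponent is still half the exponent for gaps between primes.

\section{Lower bounds}

Let $e(x)=e^{2\pi ix}$ and $M=m+1$. Power sums are extended to negative $\nu$ by conjugation, so $S(-\nu)=\overline{S(\nu)}$. We use the mean value
\begin{gather*}
 \av f=\frac1M\sum_{\abs\nu<M}\p{1-\frac{\abs\nu}M}f(\nu),\qquad \av1=1.
\end{gather*}

\begin{lem}\label{inertia}
Let $g(\nu)=\sum_{k=1}^q w_k^\nu$ for $\nu\geq0$, where $\abs{w_k}\geq1$, and let $0\leq c\leq q$. Then
\[ \av{\abs{g-c}^2}\geq (q-c)^2/q. \]
\end{lem}

\begin{proof}
Let $A(w)$ be the Hermitian matrix with entries $w^{a-b}$ for $0\leq b\leq a<M$. Let $u_j=(0,\ldots,0,1,w,w^2,\ldots)^t$ have $j$ initial zeros. Summing a geometric series in each entry, we find
\[ A(w)=u_0u_0^*+(1-\abs w^2)\sum_{j=1}^{M-1}u_ju_j^*. \]
For $\abs w\geq1$ this matrix is negative semidefinite on the hyperplane $u_0^\perp$. Since $A(1)$ is positive semidefinite, $A=\sum_kA(w_k)-cA(1)$ has at most $q$ positive eigenvalues. Their sum is at least $\operatorname{tr}A=M(q-c)$. By Cauchy's inequality,
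$M^2\av{\abs{g-c}^2}=\operatorname{tr}A^2\geq M^2(q-c)^2/q$.
\end{proof}

\begin{rem}
The matrices $A(w)$ are those of Kac, Murdock and Szeg\H o; see Fikioris \cite{Fik} for parameters greater than $1$. Counting positive eigenvalues as a substitute for positivity is the device used in \cite{AF} for zeta zeros off the critical line.
\end{rem}

\begin{proof}[Proof of the lower bounds in Theorem \ref{range}]
Let $Y=\max_{1\leq\nu\leq m}\abs{S(\nu)}^2$. Lemma \ref{inertia} with $c=0$ gives
\begin{gather}\label{mean}
 \av{\abs S^2}\geq n.
\end{gather}
Hence $n^2+mY\geq n(m+1)$, which is the lower bound in \eqref{r1}.

For \eqref{r2} we follow the linear programming argument of Levenshtein \cite{Lev}. We may assume $Y\leq2n$. As $\abs S^2$ is the power sum of the $n^2$ numbers $z_j\bar z_k$, Lemma \ref{inertia} gives $\av{(\abs S^2-n)^2}\geq(n-1)^2$. For $0<\abs\nu\leq m$,
\[ (\abs S^2-n)^2+(2n-Y)\abs S^2\leq n^2. \]
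Take mean values, add the term $\nu=0$, and use \eqref{mean}. With $\beta=n^2/M<1$ we obtain
\[ (2n-Y)(n-\beta)\leq2n-1+\beta n(n-2)\leq\big(2+\beta(n-1)\big)(n-\beta), \]
where the last two expressions differ by $(1-\beta)^2+n\beta(1-\beta)$. Thus $Y\geq(n-1)(2-\beta)$.
\end{proof}

\section{Arithmetical constructions and upper bounds}

Let $p$ be prime and let $\chi$ be a character of order $p-1$ modulo $p$. The power sums of Montgomery's system $z_k=\chi(k)e(k/p)$, $1\leq k<p$, are Gauss sums \cite[page 101]{Mont}, and
\begin{gather}\label{gauss}
 \abs{S(\nu)}\leq\sqrt p.\qquad(1\leq\nu<p(p-1))
\end{gather}
As in \cite{A3}, we remove a random subset from this system.

\begin{prop}\label{upper}
If $n+1+h$ is prime and $h\geq0$, then
\[ T(n)\leq\sqrt{n+1}+2\sqrt{h\log(5n^2)}. \]
\end{prop}

\begin{proof}
Let $p=n+1+h$. The case $h=0$ is \eqref{gauss}. Otherwise delete $h$ of the $p-1$ points at random. The remaining power sum has expectation $nS(\nu)/(p-1)$, whose modulus is at most $n\sqrt p/(p-1)\leq\sqrt{n+1}$ for $1\leq\nu\leq n^2$. By Hoeffding \cite{Hoe}, a sum of $h$ numbers drawn without replacement from a population in $[-1,1]$ deviates from its mean by $t$ or more with probability at most $2e^{-t^2/2h}$. Apply this with $t^2=2h\log(5n^2)$ to the $2n^2$ real and imaginary parts. The total probability of failure is at most $4/5$.
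\end{proof}

By Baker, Harman and Pintz \cite{BHP} we can take $h\ll n^{0.525}$, and this finishes the proof of Theorem \ref{range}. With the exponent $0.52$ of Li's preprint \cite{Li}, the exponent $0.2625$ becomes $0.26$.

\begin{rem}
If $\{a_k\}$ is a difference set of size $n$ modulo $m+1$, then $z_k=e(a_k/(m+1))$ attains the lower bound in \eqref{r1}. In particular $T(n,n^2-n)=\sqrt{n-1}$ when $n-1$ is a prime power, which answers \cite[Problem 3]{A2}.
\end{rem}

\section{Nearly extremal systems}

Fix $\delta\geq1$, and from now on let $M=n^2+1$ and $L=n^2-n$. We let $n\to\infty$ through a sequence of integers, for each of which we are given a system with
\begin{gather}\label{hyp}
 \abs{z_k}\geq1,\qquad\abs{S(\nu)}^2\leq n+\delta.\qquad(\nu=1,\ldots,n^2)
\end{gather}
We pass to subsequences freely. Implied constants may depend on $\delta$ and on the subsequence, but not on $n$. The aim of this section is to show that every $z_k$ is very close to a root of unity of one common order.

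Write $z_k=\abs{z_k}\zeta_k$ with $\zeta_k=e(\theta_k)$. Let $d_1,\ldots,d_L$ be the differences $\theta_j-\theta_k$ with $j\neq k$. Put
\begin{gather*}
 R(\nu)=\abs{S(\nu)}^2-\sum_k\abs{z_k}^{2\abs\nu},\qquad S_1(\nu)=\sum_k\zeta_k^\nu,\\
 R_1(\nu)=\abs{S_1(\nu)}^2-n=\sum_le(\nu d_l).
\end{gather*}
Then $R$ is the power sum of the numbers $z_j\bar z_k$ with $j\neq k$, and $R(\nu)\leq\delta$ for $0<\abs\nu<M$. The harmonic function
\[ K(w)=\frac1M\Big(1+2\Re\sum_{\nu=1}^{M-1}\p{1-\frac\nu M}w^\nu\Big) \]
satisfies $K(e(x))=(\sin\pi Mx)^2/(M\sin\pi x)^2$. It is therefore non-negative for $\abs w\leq1$.

\subsection{First estimates}

\begin{lem}\label{basic}
\begin{enumerate}[(i)]
\item $\sum_k\log\abs{z_k}\ll1/M$. Hence $S=S_1+O(1)$ and $R=\abs S^2-n+O(1)$ for $\abs\nu<M$.
\item $\av{\abs R}\ll1$.
\item An arc of length $X/M$, where $X\geq1$, contains $O(X)$ of the $d_l$ and $O(\sqrt X)$ of the $\theta_k$.
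\item $\sum_{l\neq l'}K(e(d_l-d_{l'}))\ll n$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\abs{z_1}\geq\abs{z_2}\geq\cdots$ and $r=1/\abs{z_1z_2}$. Since $\abs{rz_j\bar z_k}\leq1$ for $j\neq k$,
\[ \sum_kK(r\abs{z_k}^2)\leq\sum_{j,k}K(rz_j\bar z_k)=\av{r^{\abs\nu}\abs S^2}\leq(n+\delta)K(r)+1. \]
Thus
\begin{gather}\label{budget}
 \sum_k\big(K(r\abs{z_k}^2)-K(r)\big)\leq1+\delta K(r).
\end{gather}
All terms on the left are non-negative. The numbers $r\abs{z_1}^2$ and $r\abs{z_2}^2$ are reciprocal, and $K(x)+K(1/x)\geq2$ for $x>0$. The first two terms therefore give $K(r)\geq1/(2+\delta)$. As $M(1-r)K(r)\leq2$, we get $r^M\gg1$. The $k$-th term of \eqref{budget} is then $\gg M\log\abs{z_k}$, which proves (i).

(ii) By (i) and \eqref{mean} we have $\av R\geq-O(1)$, while the positive part of $R$ has mean at most $1+\delta$.

(iii) For real $x$,
\[ \sum_{j\neq k}K(rz_j\bar z_ke(-x))=\av{r^{\abs\nu}R(\nu)e(-\nu x)}\ll1. \]
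All terms are non-negative, and those with $\theta_j-\theta_k$ within $1/(6M)$ of $x$ are at least $r^M/2$. This proves the first claim. The second follows by counting the differences between the $\theta_k$ in the arc.

(iv) For $0<\abs\nu<M$ we have $R_1=R+O(\sqrt n)$ and $R\ll n$, so $R_1^2\ll n\abs R+n$. Hence
\[ \sum_{l,l'}K(e(d_l-d_{l'}))=\av{R_1^2}\leq L^2/M+O(n)\leq L+O(n), \]
and the diagonal contributes $L$.
\end{proof}

\subsection{An approximate period}

\begin{lem}\label{period}
There is an integer $N>n^2$ with $N\sim n^2$ and $\abs{S_1(N)}\sim n$.
\end{lem}

\begin{proof}
Let $W=\lfloor n^{8/7}\rfloor$ and $F_W(x)=\sum_{\abs j<W}(1-\abs j/W)e(jx)$. From $0\leq F_W(x)\leq1/(W\sin^2\pi x)$ we get
\[ F_W(x)(1-\cos2\pi Mx)\leq2M^2K(e(x))/W. \]
Also $\sum_{l,l'}F_W(d_l-d_{l'})\geq R_1(0)^2=L^2$. Lemma \ref{basic} (iv) now gives
\begin{align*}
 \sum_{\abs j<W}\p{1-\frac{\abs j}W}R_1(M+j)^2&=\sum_{l,l'}F_W(d_l-d_{l'})\cos2\pi M(d_l-d_{l'})\\
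 &\geq L^2-O(M^2n/W)=(1-o(1))n^4.
\end{align*}
For $\abs j<2W$ put $c_j=n^{-2}(1-\abs j/2W)\abs{S_1(M+j)}^2$. Since $\abs{S_1}^4\geq R_1^2-n^2$ and $(1-\abs j/2W)^2\geq1-\abs j/W$, we have $\sum c_j^2\geq1-o(1)$. The polynomial $f(x)=\sum c_je(jx)$ satisfies
\begin{align*}
 \abs{f(x)}&\leq n^{-2}\sum_{k,l}F_{2W}(x+\theta_k-\theta_l)\\
 &=1+n^{-2}\sum_{0<\abs j<2W}\p{1-\frac{\abs j}{2W}}\abs{S_1(j)}^2e(jx).
\end{align*}
The non-constant coefficients are $O(1/n)$, so the Hausdorff--Young inequality yields $\norm f_4\leq1+O(W^{3/4}/n)=1+o(1)$. In particular $\sum c_j^2\sim1$. As $c_j\geq0$, we also have $\norm f_4^4\geq2(\sum c_j^2)^2-\sum c_j^4$. Therefore $\sum c_j^4\geq1-o(1)$, and some $c_j$ is at least $1-o(1)$. Take $N=M+j$. It exceeds $n^2$ because $S_1(\nu)\ll\sqrt n$ for $1\leq\nu\leq n^2$.
\end{proof}

Rotate the system so that $S_1(N)>0$, and write
\begin{gather}\label{round}
 z_k=e(a_k/N)e^{\varepsilon_k/N},\qquad a_k\in G=\Z/N\Z,\qquad\varepsilon_k=s_k+iy_k,
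\end{gather}
with $s_k\geq0$ and $\abs{y_k}\leq\pi$. By Lemmas \ref{basic} and \ref{period},
\begin{gather}\label{small}
 \sum_ks_k\ll1,\qquad\sum_k\abs{\varepsilon_k}^2=o(n).
\end{gather}

\subsection{A fundamental lemma}

\begin{lem}\label{fund}
One has $\max_k\abs{\varepsilon_k}\to0$.
\end{lem}

\begin{proof}
Let $\omega(x)=(1+N\norm x)^{-2}$, where $\norm x$ is the distance to the nearest integer. By Lemma \ref{basic} (iii), the sums $\sum_l\omega(x+d_l)$ and $\sum_k\omega(x+\theta_k)$ are uniformly bounded. We first show that $\rho(x)=\sum_{j,k}\omega(\theta_j+\theta_k-x)$ satisfies
\begin{gather}\label{rho}
 \sum_l\rho(x+\theta_l)^2\ll n.
\end{gather}
Divide the circle into $2M$ equal arcs $I$ with centres $x_I$, and let $n_I$ count the pairs $(j,k)$ with $\theta_j+\theta_k\in I$. Each pair shares an index with at most $B=O(1)$ pairs in the same arc. Two pairs $(j,k)$, $(j',k')$ in one arc with no common index give differences $\theta_j-\theta_{j'}$ and $\theta_{k'}-\theta_k$ within $1/(2M)$ of each other. Lemma \ref{basic} (iv) thus gives $\sum_I(n_I-B)_+^2\ll n$. By Cauchy's inequality $\rho(x)^2\ll1+\sum_I(n_I-B)_+^2\,\omega(x_I-x)$, and \eqref{rho} follows.

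Suppose the lemma is false. After relabelling and passing to a subsequence, $\abs{\varepsilon_1}\gg1$. Fix $\phi\in C_c^\infty(0,1)$ and write $t=\nu/N$. By Lemma \ref{basic} (i) and (ii),
\begin{gather}\label{test}
 \frac1N\sum_\nu\phi(t)\big(\abs{S(\nu)}^2-\abs{S(N-\nu)}^2\big)S_1(\nu)\bar\zeta_1^{\,\nu}\ll_\phi\sqrt n.
\end{gather}
With $P_j(t)=e^{s_jt}$ and $Q_j(t)=e^{s_j(1-t)-iy_j}$ we have
\[ \abs{S(\nu)}^2-\abs{S(N-\nu)}^2=\sum_{j,l}(P_j\bar P_l-Q_j\bar Q_l)(t)\,(\zeta_j\bar\zeta_l)^\nu. \]
Both $P_j-1$ and $Q_j-1$ are $O(\abs{\varepsilon_j})$ in $C^2[0,1]$. Two partial summations give $N^{-1}\sum_\nu(\phi\psi)(t)e(\nu x)\ll_\phi\norm\psi_{C^2}\,\omega(x)$. Replacing $P_j\bar P_l-Q_j\bar Q_l$ by $P_j-Q_j$ therefore changes \eqref{test} by
\[ \ll\sum_l\abs{\varepsilon_l}\rho(\theta_1+\theta_l)=o(n), \]
by \eqref{small} and \eqref{rho}. After this replacement, the sum over $l$ combines with $S_1(\nu)$ to give $n+R_1(\nu)$. The contribution of $R_1$ is
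\[ \ll\sum_j\abs{\varepsilon_j}\sum_l\omega(\theta_j-\theta_1+d_l)=o(n). \]
Let $x_j\equiv N(\theta_j-\theta_1)\pmod N$ with $\abs{x_j}\leq N/2$. We have shown that
\begin{gather}\label{local}
 \sum_j\frac1N\sum_\nu\phi(t)\big(P_j(t)-Q_j(t)\big)e(x_jt)\to0.
\end{gather}

Order the indices so that $0=x_1\leq\abs{x_2}\leq\abs{x_3}\leq\cdots$. By Lemma \ref{basic} (iii), $1+\abs{x_j}\gg j^2$, so the $j$-th term of \eqref{local} is $O_\phi(j^{-4})$. Along a diagonal subsequence every $s_j$, $y_j$ and $x_j$ converges, the last possibly to $\pm\infty$. We keep the same letters for the limits and discard the $j$ with infinite $x_j$. By dominated convergence,
\begin{gather}\label{limit}
 \sum_j\int_0^1\phi(t)\p{e^{(s_j+2\pi ix_j)t}-e^{s_j-iy_j}e^{(-s_j+2\pi ix_j)t}}dt=0
\end{gather}
for all $\phi\in C_c^\infty(0,1)$. Here $y_j\equiv y_1+2\pi x_j\pmod{2\pi}$, because $\zeta_j^N=e^{iy_j}$. The total coefficient of $e^{s_1t}$ in \eqref{limit} is a positive integer if $s_1>0$, and a positive multiple of $1-e^{-iy_1}$ if $s_1=0$. In both cases it is non-zero.

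We isolate this term by the classical construction with infinite convolutions. To an exponent $\lambda=s+2\pi ix$ with $x\neq0$ attach the probability density proportional to $e^{-st}$ on $[0,1/\abs x]$. It annihilates $e^{\lambda t}$. Since $1+\abs{x_j}\gg j^2$, after omitting finitely many exponents the lengths of these intervals have sum less than $1/2$. Convolve all these densities with a smooth probability density supported in $(0,1/2)$. The result is a non-negative function in $C_c^\infty(0,1)$, which does not annihilate $e^{s_1t}$. Apply to it the operator $d/dt+\lambda$ for each omitted exponent $\lambda\neq s_1$. The resulting $\phi$ annihilates every exponential in \eqref{limit} except $e^{s_1t}$. This is a contradiction.
\end{proof}

\section{The missing differences}

For $b\in G$ define
\[ \mu(b)=1-\#\{(j,k):j\neq k,\ a_j-a_k=b\}. \]
This function is even, integer valued and at most $1$. It is bounded by Lemma \ref{basic} (iii). Put $\hat\mu(\nu)=\sum_b\mu(b)e(b\nu/N)$ and $S_0(\nu)=\sum_ke(a_k\nu/N)$. Then
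\begin{gather}\label{fourier}
 \hat\mu(0)=N-L>n,\qquad\hat\mu(\nu)=n-\abs{S_0(\nu)}^2\leq n.\qquad(N\nmid\nu)
\end{gather}

\begin{lem}\label{gram}
There are vectors $v_x$, $x\in G$, in a real Euclidean space, and isometries $\tau_a$ with $\tau_av_x=v_{x+a}$, such that uniformly in $x$ and $y$
\[ v_x\cdot v_y=\mu(x-y)+\delta1_{x=y}+o(1). \]
\end{lem}

\begin{proof}
Since $R\leq\delta$ away from $\nu=0$, the real function
\begin{align*}
 g(b)&=\frac1M\sum_{0<\abs\nu<M}\p{1-\frac{\abs\nu}M}(\delta-R(\nu))e(-b\nu/N)\\
 &=\delta K(e(-b/N))-\sum_{j\neq k}K(z_j\bar z_ke(-b/N))+\frac{L-\delta}M
\end{align*}
is positive definite on $G$. Let $a$ be an integer with $\abs a\leq N/2$, and let $\varepsilon\to0$. Two partial summations give $K(e(a/N)e^{\varepsilon/N})\ll(1+\abs a)^{-2}$. For fixed $a$ this quantity tends to $\int_{-1}^1(1-\abs t)e(at)\,dt=1_{a=0}$. By Lemma \ref{fund} and the boundedness of $\mu$, we get $g(b)=\mu(b)+\delta1_{b=0}+o(1)$ uniformly. Take vectors with Gram matrix $g(x-y)$.
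\end{proof}

\subsection{Subgroups}

The next lemma is of the type of Cohen's idempotent theorem \cite{Cohen}. Its proof adapts Hoffman's use of large cliques in graphs with bounded least eigenvalue \cite{Hoffman}.

\begin{lem}\label{structure}
Along a subsequence there are a fixed integer $\kappa\geq0$, subgroups $H_1,\ldots,H_\kappa$ of $G$, and real characters $\chi_j$ of $H_j$, extended by zero, with the following properties. One has $\abs{H_j}\to\infty$ and $\abs{H_j\cap H_l}\ll1$ for $j\neq l$. The function $\mu'=\mu-\sum_j\chi_j$ satisfies
\[ \sum_y\abs{\mu'(y)}\ll1,\qquad\abs{\mu'(y)}\leq\mu'(0)+\delta.\qquad(y\neq0) \]
\end{lem}

\begin{proof}
For $C\subset G$ let $f_C=\abs C^{-1}\sum_{x\in C}v_x$. A \emph{clique} is a sequence of sets $C$ with $\abs C\to\infty$ and $\mu(x-y)=1$ for distinct $x,y\in C$. An \emph{axis} is a sequence $\pm f_C$, where $C$ is a clique. The norm of an axis tends to $1$. Any sequence of translates of an axis is an axis, so the statements below hold uniformly over translates.

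Let $C$ be a clique and $u$ a bounded vector. Let $C'$ and $C''$ consist of the $\lfloor\sqrt{\abs C}\rfloor$ points of $C$ at which $u\cdot v_x$ is largest and smallest. Lemma \ref{gram} gives $\norm{f_{C'}-f_{C''}}\to0$. Hence the other values $u\cdot v_x$, $x\in C$, are all $u\cdot f_C+o(1)$. Taking $u=v_y$, we see that $v_y\cdot f_C$ is within $o(1)$ of an integer, uniformly in $y$. Taking next an axis for $u$, we see that the inner product of two axes is within $o(1)$ of $0$, $1$ or $-1$.

Choose a subsequence and asymptotically orthogonal axes $f_1,\ldots,f_\kappa$ such that each $v_0\cdot f_j$ tends to a positive integer $c_j$, with $\kappa$ as large as possible. Bessel's inequality bounds $\kappa$. By maximality, for large $n$ any axis is either $\pm f_j+o(1)$ for some $j$, or has inner product $o(1)$ with each of $v_0,f_1,\ldots,f_\kappa$. Thus $w=v_0-\sum_jc_jf_j$ is asymptotically orthogonal to every axis.

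Let $H_j$ be the set of $a$ with $\tau_af_j=\pm f_j+o(1)$, and let $\chi_j(a)$ be the sign. This is well defined for large $n$, since the only alternative is near orthogonality. Then $H_j$ is a subgroup and $\chi_j$ is a character. If $y$ lies in the clique defining $f_j$, then $v_0\cdot\tau_{-y}f_j=\pm1+o(1)$, so $\tau_{-y}f_j=\pm f_l+o(1)$ for some $l$. The clique is therefore covered by $\kappa$ cosets of $H_j$, and $\abs{H_j}\to\infty$.

If $H$ is a subgroup with $\abs H\to\infty$, then $\norm{f_H}^2\leq1+o(1)$, because $\mu\leq1$. If also $H\subset\ker\chi_j$, then $f_H\cdot f_j\to c_j$. By Bessel's inequality, $c_j=1$ and $\ker\chi_j\cap\ker\chi_l$ has bounded order for $j\neq l$. Hence $\abs{H_j\cap H_l}\ll1$. In particular no translate of $f_j$ is $\pm f_l+o(1)$ with $l\neq j$, for this would give $H_j=H_l$. It follows that $v_y\cdot f_j=\chi_j(y)+o(1)$, and so
\[ w\cdot\tau_yw=w\cdot v_y+o(1)=\mu'(y)+\delta1_{y=0}+o(1). \]
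Cauchy's inequality and the integrality of $\mu'$ give $\abs{\mu'(y)}\leq\mu'(0)+\delta$ for $y\neq0$ and large $n$.

Suppose that the support of $\mu'$ is unbounded. By Ramsey's theorem there are, along a subsequence, sets $C$ with $\abs C\to\infty$ on which $\mu'$ is a non-zero constant and $\mu(x-y)$ has a constant value $c$ for $x\neq y$. Then $\abs{w\cdot f_C}\geq1-o(1)$ and $\norm{f_C}^2=c+o(1)$. This forces $c>0$, that is, $c=1$. So $f_C$ is an axis, contrary to the orthogonality of $w$.
\end{proof}

\subsection{The orders of the subgroups}

Let $h_1\geq h_2\geq\cdots$ be the orders of those $H_j$ for which $\chi_j$ is trivial, followed by three $1$'s. These numbers divide $N$ and have bounded pairwise greatest common divisors. Put $J=N-n^2\geq1$ and $s=n-h_1-h_2$.

\begin{lem}\label{cases}
Along a subsequence one of the following holds.
\begin{enumerate}[(I)]
\item The numbers $h_1,h_2$ are coprime and equal to $n+O(1)$, $N=h_1h_2$, and
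$\abs{S_0(\nu)}^2=n-\hat\mu'(\nu)$ whenever $h_1\nmid\nu$ and $h_2\nmid\nu$.
\item One has $s+J=\sum_{j\geq3}h_j+O(1)$, $\abs s+J\ll h_3$, $s\geq-O(1)$, $h_1\asymp n$ and $h_2\gg\sqrt n$.
\end{enumerate}
\end{lem}

\begin{proof}
Every $\hat\chi_j$ is non-negative. A non-trivial $\chi_j$ has $\hat\chi_j(0)=0$. A trivial one, on a subgroup of order $h$, has transform $h1_{h\mid\nu}$. So \eqref{fourier} gives
\begin{gather}\label{orders}
 n+J=\sum_jh_j+O(1),\qquad\sum_{h_j\mid\nu}h_j\leq n+O(1).\qquad(N\nmid\nu)
\end{gather}
The first relation shows that $n\ll h_1=o(N)$. We may thus take $\nu=h_1$ and obtain $h_1\leq n+O(1)$.

Suppose that $\operatorname{lcm}(h_1,h_2)=N$. As $N>n^2$, the numbers $h_1,h_2$ are coprime and equal to $n+O(1)$. A subgroup of $G$ which meets both corresponding subgroups in bounded sets is itself bounded. Hence $\kappa=2$, and (I) follows from \eqref{fourier}.

Otherwise take $\nu=\operatorname{lcm}(h_1,h_2)$ in \eqref{orders} to get $s\geq-O(1)$. The first relation in \eqref{orders} gives the formula for $s+J$, and hence $\abs s+J\ll h_3$. Finally, $h_1$ divides $N=(h_1+h_2+s)^2+J$. It therefore divides the positive integer $(h_2+s)^2+J\ll h_2^2$, so $h_2\gg\sqrt n$.
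\end{proof}

\section{Proof of Theorem \ref{main} (i) and (ii)}

\begin{prop}\label{exact}
Let $\delta<2$. Along a subsequence, $n+1$ is prime, $N=n(n+1)$, the differences $a_j-a_k$ with $j\neq k$ are distinct and non-zero, and
\begin{gather}\label{flat}
 \abs{S_0(\nu)}^2=n+1-(n+1)1_{n+1\mid\nu}-n1_{n\mid\nu}.\qquad(N\nmid\nu)
\end{gather}
\end{prop}

\begin{proof}
In both cases of Lemma \ref{cases} we have $h_2>1$, so at least two of the $\chi_j$ are trivial. Lemma \ref{structure} gives $0\leq\mu'(0)+\delta=\mu(0)-\kappa+\delta$. As $\mu(0)\leq1$ and $\delta<2$, we must have $\mu(0)=1$, $\kappa=2$ and $\mu'(0)=-1$. Then $\mu'(y)=0$ for $y\neq0$, and
\[ \mu=1_{H_1}+1_{H_2}-1_{\{0\}}. \]
Now $\hat\mu(\operatorname{lcm}(h_1,h_2))=\hat\mu(0)$, so \eqref{fourier} forces $\operatorname{lcm}(h_1,h_2)=N>n^2$. Taking $\nu=h_1$ in \eqref{fourier} gives $h_1\leq n+1$. Hence $h_1=n+1$ and $h_2=n$. This proves everything except that $n+1$ is prime.

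Primality is the cyclic case of a theorem of Jungnickel and de Resmini \cite{JR} on direct product difference sets, and we include a short group ring proof. Identify subsets of $G$ with elements of $\Z[G]$. Let $D=\{a_k\}$, and let $D^{(t)}$ be its image under multiplication by $t$. Then
\[ DD^{(-1)}=n+1+G-H_1-H_2. \]
No two elements of $D$ are congruent modulo $H_1$ or modulo $H_2$. So $DH_1=G$ and, after translating $D$, $DH_2=G-H_2$. Let $p$ be a prime factor of $n+1$. Modulo $p$, induction on $k\geq1$ gives
\[ D^kG\equiv(-1)^kG,\qquad D^kH_1\equiv(-1)^{k-1}G,\qquad D^kH_2\equiv(-1)^k(H_2-kG). \]
Therefore
\[ D^{(p)}D^{(-1)}\equiv D^{p-1}(G-H_1-H_2)\equiv G-H_2\pmod p. \]
The left hand side has non-negative coefficients with sum $n^2=\abs G-\abs{H_2}$, so it equals $G-H_2$. Applying the character $e(x/N)$ we get $S_0(p)\overline{S_0(1)}=0$. By \eqref{flat}, $S_0(p)=0$ and $n+1$ divides $p$.
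\end{proof}

Part (ii) of Theorem \ref{main} follows, since $\delta<2$ is arbitrary.

\begin{proof}[Proof of Theorem \ref{main} (i)]
The upper bound is \eqref{gauss}. Suppose that $T(n)<\sqrt{n+1}$ for infinitely many $n$. Choose systems with $\abs{S(\nu)}^2<n+1$ for $1\leq\nu\leq n^2$, and apply Proposition \ref{exact} with $\delta=1$. By a further small rotation we arrange that $\sigma=\sum\varepsilon_k$ is real, and thus non-negative, while still $\max\abs{\varepsilon_k}\to0$. Put $\eta^2=\sum\abs{\varepsilon_k}^2$. By \eqref{flat} with $\nu=1$ we have $\eta>0$.

Norms now refer to the average over $0\leq\nu<N$. Let $E(\nu)=\sum_k\varepsilon_ke(a_k\nu/N)$. The function
\[ 2\Re(\bar S_0E)=2\sigma+\sum_{j\neq k}(\varepsilon_j+\bar\varepsilon_k)e((a_j-a_k)\nu/N) \]
has the value $2n\sigma$ at $\nu=0$. Let $Z$ be obtained by replacing this value by $0$. Then $Z$ has mean $2\sigma(1-n/N)\geq0$. Since the differences are distinct and $N>n^2$,
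\[ \norm Z_2^2\geq\sum_{j\neq k}\abs{\varepsilon_j+\bar\varepsilon_k}^2\geq2(n-2)\eta^2,\qquad
 \norm Z_4\leq2\sqrt{n+1}\,\norm E_4\ll\sqrt n\,\eta. \]
H\"older's inequality gives $\norm Z_1\gg\sqrt n\,\eta$. The positive part of $Z$ therefore satisfies
\begin{gather}\label{pos}
 \norm{Z_+}_1\gg\sqrt n\,\eta.
\end{gather}

Those $\nu$ which exceed $n^2$ or are divisible by $n$ or $n+1$ have density $O(1/n)$. By the bound for $\norm Z_4$ they contribute $o(\sqrt n\,\eta)$ to \eqref{pos}. For the other $\nu$ we have $\abs S<\abs{S_0}=\sqrt{n+1}$, whence $\Re\bar S_0(S-S_0)\leq0$. With $t=\nu/N$, equation \eqref{round} gives $S-S_0=t(E+E')$, where
\[ E'(\nu)=\sum_{l\geq2}\frac{t^{l-1}}{l!}\sum_k\varepsilon_k^le(a_k\nu/N). \]
Thus $Z\leq2\sqrt{n+1}\,\abs{E'}$ for these $\nu$. By Parseval's identity, $\norm{E'}_2\ll\eta\max\abs{\varepsilon_k}=o(\eta)$. This contradicts \eqref{pos}.
\end{proof}

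\section{Tur\'an's problem 10 for almost all $n$}

We now prove Theorem \ref{main} (iii), which is an analogue of Peluse's theorem \cite{Peluse} on the scarcity of perfect difference sets. It suffices to show that, for fixed $\delta$, the $n$ admitting a system \eqref{hyp} have density zero.

Every such large $n$ satisfies (I) or (II) of Lemma \ref{cases}, with all implied constants depending only on $\delta$. This includes the bounds for $\kappa$, for $\sum\abs{\mu'}$ and for the common divisors of the $h_j$. Indeed, a sequence of $n$ requiring larger and larger constants would have no subsequence as in the lemma.

\subsection{The first case}

Here we use the self-conjugacy argument from the theory of difference sets; see Turyn \cite{Turyn}. Fix $y$. The $n$ for which some integer $n+O(1)$ has no prime factor up to $y$ have upper density $\ll\prod_{p\leq y}(1-1/p)$. For the other $n$, choose primes $p_1\mid h_1$ and $p_2\mid h_2$ not exceeding $y$. Put $d=p_1p_2$ and $\nu=N/d$. Neither $h_1$ nor $h_2$ divides $\nu$, so
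\begin{gather}\label{norm}
 n-\beta=\alpha\bar\alpha,\qquad\alpha=S_0(\nu)\in\Z[e(1/d)],\qquad\beta=\hat\mu'(\nu).
\end{gather}
The number $\beta$ is real, and is a sum of $O(1)$ signed $d$-th roots of unity. Thus $(d,\beta)$ belongs to a finite set depending only on $y$ and $\delta$.

Fix such a pair. Let $\ell\equiv-1\pmod d$ be prime, and let $\mathfrak l$ be a prime ideal above $\ell$ in $\Q(e(1/d))$. Then $\ell$ is unramified and its Frobenius element is complex conjugation. So $\mathfrak l=\bar{\mathfrak l}$, and $\ell$ splits completely in the real subfield. Hence $\beta\equiv b\pmod{\mathfrak l^2}$ for some $b\in\Z$. As $\mathfrak l$ cannot divide $\alpha\bar\alpha$ exactly once, $\ell$ cannot divide $n-b$ exactly once. This excludes $\ell-1$ classes modulo $\ell^2$. Since $\sum1/\ell$ diverges, the $n$ satisfying \eqref{norm} have density zero. Letting $y\to\infty$, we conclude that case (I) has density zero.

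\subsection{The second case}

We count the $n$ of type (II) with $X<n\leq2X$. There is an integer $q_0$, depending only on $\delta$, such that $\prod h_j$ divides $q_0N$. Put
\[ c=\frac N{h_1h_2}\asymp\frac X{h_2}\ll\sqrt X,\qquad\Sigma=s+J. \]
Then $q_0c$ is an integer divisible by $h_3h_4\cdots$. For given $c$ there are therefore $O(X^\epsilon)$ possible values of $\Sigma$, and $\abs s+J\ll c$.

Suppose first that $c\leq X^{2/5}$. There are $O(X^{4/5+\epsilon})$ triples $(c,s,J)$, and
\[ c(h_1-h_2)^2=c(n-s)^2-4(n^2+J). \]
For $c<4$ this is impossible when $X$ is large. For $c=4$ it reads $(h_1-h_2)^2=s^2-2sn-J$. As $J>0$ we have $s\neq0$, and there are $O(\sqrt X)$ values of $n$ for each of the $O(1)$ pairs $(s,J)$. For $c>4$ it reads
\[ \big((c-4)n-cs\big)^2-c(c-4)(h_1-h_2)^2=4cs^2+4(c-4)J>0. \]
An equation $x^2-Ay^2=B$, with positive integers $A,B\leq X^{O(1)}$, has $O(X^\epsilon)$ integer solutions of size $X^{O(1)}$; see \cite[Lemma 3.5]{VW}. After multiplication by $q_0^2$, this shows that the range contributes $O(X^{4/5+\epsilon})$ values of $n$.

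Suppose next that $c>X^{2/5}$. Put $u=h_2+s=n-h_1$ and $v=(u^2+J)/h_1$. Then $u\asymp X/c$, and $v$ is a positive integer with $v\asymp X/c^2$. Dividing $N=(h_1+u)^2+J$ by $h_1$ gives $ch_2=h_1+2u+v$. Multiply by $v$ and use $J=\Sigma-u+h_2$. We obtain
\[ h_2(vc-1)=(u+v)^2-u+\Sigma. \]
For given $c$, $\Sigma$ and $v$, the integer $u$ is thus a root of a monic quadratic congruence to a modulus $q\asymp vc-1\asymp X/c$. Such a congruence has $O(q^{1/2+\epsilon})$ roots, and $u\ll q$. Moreover $u$ determines $h_2$, $h_1$ and $n$. This range contributes
\[ \ll X^\epsilon\sum_{c>X^{2/5},\ q_0c\in\Z}\frac X{c^2}\p{\frac Xc}^{1/2}\ll X^{9/10+\epsilon} \]
values of $n$. So case (II) also has density zero, and Theorem \ref{main} is proved. \qed

\section{Further problems}

Our compactness arguments give no explicit threshold in Theorem \ref{main} (i) and no rate in (iii). We expect that the exceptional set in (iii) is, apart from finitely many integers, the one in (i).

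\begin{conj}
One has $T(n)^2-n\to\infty$ as $n\to\infty$ with $n+1$ composite.
\end{conj}

The true order of $T(n)-\sqrt n$ remains undetermined. Cram\'er's conjecture on prime gaps and Proposition \ref{upper} would make it $O((\log n)^{3/2})$.

\begin{prob}
Is $T(n)-\sqrt n$ unbounded? Can one prove that it is $O(n^\theta)$ for some $\theta<1/4$ without new information on primes in short intervals?
\end{prob}

\end{document}
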